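\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Positivstellensatz for non-commutative analytic functions]
{An exact Positivstellensatz for non-commutative analytic functions on non-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded non-commutative analytic function $F$ is positive
semidefinite on the matrix solutions of an inequality $P(X)\ge0$ if and only if
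it is a sum of hermitian squares of analytic functions with weights $1$ and $P$.
The solution set need not be convex, $F$ need not be strictly positive, and only
matrices are used as test points. We assume that the solutions stay away from
the boundary of the domain and lie within $o(\sqrt\gamma)$ of the solutions of
$P(X)\ge\gamma I$; an example shows that $O(\sqrt\gamma)$ is not enough. The
method also solves Hilbert's 17th problem, without denominators and with
absolute constants, for functions that are bounded and positive near an
arbitrary set of hermitian tuples closed under direct sums. On an operator ball
the factorization holds on the whole ball. In particular, a convergent
non-commutative power series is positive on a ball about the origin exactly when
it is the hermitian square of a convergent series.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
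\label{s:intro}

Positivity under all matrix substitutions tends to have an algebraic
explanation. A positive non-commutative polynomial is a sum of hermitian
squares, by Helton \cite{Hel} and McCullough \cite{McC}. A hereditary power
series which is positive on nilpotent tuples is a hermitian square, by
Kalyuzhny\u{\i}-Verbovetzki\u{\i} and Vinnikov \cite[Theorem 3]{KV}. They
pointed out that their statement breaks down for convergent series that are
positive near the origin.

For positivity on a set $\{X:P(X)\ge0\}$ there are two basic theorems. That of
Helton and McCullough \cite{HM} allows non-convex bounded sets, but needs strict
positivity and tests on Hilbert space operators. That of Helton, Klep and
McCullough \cite{HKM} needs neither, but is confined to convex sets. These
theorems and Helton's have been extended to rational functions
\cite{KPV,Pas,Vol} and recently to operator coefficients \cite{JKM,JKV}. For
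analytic functions, the closest results known to us concern hereditary
expressions \cite{AHKM,BMV}. Here we obtain an exact certificate for general
analytic functions, from matrix evaluations alone, with neither convexity nor
strict positivity.

We work with $N$-tuples $Z=(Z_1,\dots,Z_N)$ of complex $n\times n$ matrices of
all sizes $n$. Adjoints, direct sums and multiplication by a matrix act
componentwise, and $Z$ is \emph{hermitian} if $Z=Z^*$. Fix linearly independent
bounded selfadjoint operators $A_1,\dots,A_N$ on a Hilbert space and put
$\|Z\|=\|\sum_jA_j\otimes Z_j\|$. The main example is $\|Z\|=\max_j\|Z_j\|$.
We have
\begin{equation}\label{norm}
\|Z^*\|=\|Z\|,\quad \|Z\oplus W\|=\max(\|Z\|,\|W\|),\quad
\|\alpha Z\beta\|\le\|\alpha\|\,\|Z\|\,\|\beta\|.
\end{equation}
Distances are taken between tuples of equal size. For a set $\cK$ of tuples, let
$$
U_\varepsilon(\cK)=\{Z:\ \|Z-S\|<\varepsilon\text{ for some }S\in\cK\}.
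$$
A set $\Omega$ of tuples is called \emph{admissible} if it is closed under
direct sums and adjoints, and contains $V^*ZV$ whenever $Z\in\Omega$ and $V$ is
an isometry whose range reduces $Z$. Balls about the origin are admissible.
Admissible sets are unitarily invariant, so their points may be taken to act on
any finite-dimensional Hilbert space.

Let $\cE,\cH$ be Hilbert spaces. An $\cL(\cE,\cH)$-valued \emph{non-commutative
(nc) function} on a set of tuples assigns to each $Z$ of size $n$ a bounded
operator $F(Z)\colon\cE\otimes\C^n\to\cH\otimes\C^n$, in such a way that
\begin{equation}\label{nc}
\alpha Z=W\alpha\quad\Longrightarrow\quad\alpha F(Z)=F(W)\alpha
\end{equation}
for every rectangular matrix $\alpha$. Here and below $\alpha$ also stands for
$I\otimes\alpha$. An nc function respects direct sums. If it is locally bounded
on an open set closed under direct sums, it is analytic there
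\cite[Chapter 7]{KVbook}. We write
$$
\|F\|_\infty=\sup_Z\|F(Z)\|,\qquad F^\sharp(Z)=F(Z^*)^*,
$$
and call $F$ \emph{hermitian} if $F^\sharp=F$. If $P$ is $\cL(\cG)$-valued and
$\pi$ is a unital $*$-representation of $\cL(\cG)$, then $\pi(P)$ denotes the
function $Z\mapsto(\pi\otimes\mathrm{id})(P(Z))$.

\begin{theorem}\label{main}
Let $P$ be a bounded hermitian $\cL(\cG)$-valued nc function on an admissible
set $\Omega$, and put
$$
\cD_\gamma=\{X\in\Omega:\ X=X^*,\ P(X)\ge\gamma I\},\qquad\cD=\cD_0.
$$
Assume that $U_\varepsilon(\cD)\subset\Omega$ for some $\varepsilon>0$, and that
\begin{equation}\label{reg}
\sup_{X\in\cD}\dist(X,\cD_\gamma)=o(\sqrt\gamma)\qquad(\gamma\downarrow0).
\end{equation}
Then there are $\rho,C>0$ with the following property. A bounded hermitian
$\cL(\cE)$-valued nc function $F$ on $\Omega$ satisfies $F(X)\ge0$ for all
$X\in\cD$ if and only if
\begin{equation}\label{cert}
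F=G^\sharp G+H^\sharp\pi(P)H\qquad\text{on }U_\rho(\cD)
\end{equation}
for some unital $*$-representation $\pi$ of $\cL(\cG)$ and some operator-valued
nc functions $G,H$ on $U_\rho(\cD)$ with
$\|G\|_\infty^2,\|H\|_\infty^2\le C\|F\|_\infty$.
\end{theorem}

Evaluating \eqref{cert} at a point of $\cD$ gives the ``if'' part. The converse
is proved in Section~\ref{s:proof1}. When $P$ is matrix-valued, $\pi$ is a
multiple of the identity representation, and \eqref{cert} takes the familiar
form $F=\sum_ig_i^\sharp g_i+\sum_ih_i^\sharp Ph_i$, with possibly infinite
sums.

If $P$ is a polynomial with bounded positivity set, any sufficiently large ball
serves as $\Omega$. Condition \eqref{reg} holds, even with $O(\gamma)$, under a
uniform version of the usual constraint qualification of optimization theory:
there is $\kappa>0$ such that every $X\in\cD$ admits a hermitian direction $Y$
with $\|Y\|\le1$ and $P(X)+P'(X)Y\ge\kappa I$. Indeed, the Cauchy estimates then
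give $P(X+tY)\ge(\kappa t-O(t^2))I$ uniformly in $X$. It also holds whenever
$\Omega$ is a ball about the origin and $P=\bigoplus_k(I-q_k)$ with non-constant
homogeneous matrix polynomials $q_k$, because then
$(1-\gamma)\cD\subset\cD_\gamma$. This covers bounded sets defined by monic
linear matrix inequalities, the non-convex set $X_1^4+X_2^4\le I$, and the
hermitian contractions with $\|X_iX_j-X_jX_i\|\le\delta$, where $\delta>0$.

Remark~\ref{r:sharp} shows that $o$ cannot be replaced by $O$ in \eqref{reg}.
Remark~\ref{r:poly} shows that $G$ and $H$ cannot in general be polynomials,
even when $F$ and $P$ are.

If $F$ is positive on a whole neighbourhood of the set in question, then no
defining inequality is needed and the constants are absolute.

\begin{theorem}\label{tube}
Let $\cK$ be any set of hermitian tuples closed under direct sums. Let $F$ be a
bounded $\cL(\cE)$-valued nc function on $U_\varepsilon(\cK)$ with $F(X)\ge0$ at
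all hermitian $X\in U_\varepsilon(\cK)$. Then there are a Hilbert space $\cH$
and an $\cL(\cE,\cH)$-valued nc function $H$ on $U_{\varepsilon/15}(\cK)$ such
that
$$
F=H^\sharp H\quad\text{on }U_{\varepsilon/15}(\cK),\qquad
\|H\|_\infty^2\le3\|F\|_\infty .
$$
\end{theorem}

The proof is in Section~\ref{s:proof2}. The set $\cK$ may be unbounded,
disconnected or not semialgebraic. Taking for $\cK$ the direct multiples of one
hermitian tuple, we obtain a solution of Hilbert's 17th problem for the
uniformly analytic germs of \cite{KVV} at that tuple. The commutative analogue
is false: comparison of lowest order terms shows that the homogeneous Motzkin
polynomial is not a sum of squares of analytic germs at the origin.

For linear constraints on a ball, the domain does not have to shrink.

\begin{theorem}\label{ball}
Let $L(z)=I+\sum_jB_jz_j$ with selfadjoint $B_j\in\cL(\cG)$, and let $F$ be a
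bounded hermitian $\cL(\cE)$-valued nc function on $\mathbb B=\{Z:\|Z\|<1\}$.
Then $F(X)\ge0$ for all hermitian $X\in\mathbb B$ with $L(X)\ge0$ if and only if
$$
F=G^\sharp G+H^\sharp\pi(L)H\qquad\text{on }\mathbb B
$$
for a unital $*$-representation $\pi$ of $\cL(\cG)$ and nc functions $G,H$ on
$\mathbb B$ with
$$
\|G(Z)\|,\ \|H(Z)\|\le\frac{2\|F\|_\infty^{1/2}}{1-\|Z\|}.
$$
\end{theorem}

Finally, consider a formal power series $F=\sum_wF_wz^w$ with operator
coefficients, indexed by the words $w$ in $N$ letters. Call it \emph{convergent}
if $\|F_w\|\le ab^{|w|}$ for some $a,b>0$. Put
$F^\sharp=\sum_wF_w^*z^{w^\top}$, where $w^\top$ is the reversed word.

\begin{theorem}\label{series}
A convergent series $F$ with coefficients in $\cL(\cE)$ is positive semidefinite
on all hermitian tuples in some ball $\{\|X\|<\varepsilon\}$ if and only if
$F=H^\sharp H$ for a convergent series $H$ with coefficients in $\cL(\cE,\cH)$,
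for some Hilbert space $\cH$.
\end{theorem}

Theorems~\ref{ball} and~\ref{series} are proved in Section~\ref{s:proof34}. The
substitution $z=x+iy$, $z'=x-iy$ turns Theorem~\ref{series} into a convergent
counterpart of \cite[Theorem 3]{KV}. A convergent kernel $K(z,z')$ has positive
diagonal values on some ball exactly when it is the hermitian square of a
convergent series in \emph{both} $z$ and $z'$, the involution interchanging
$z_j$ and $z_j'$. For the counterexample $1-zz'$ of \cite{KV}, such a series is
$(1-zz')^{1/2}$.

The proofs evaluate $F$ at tuples that are hermitian for an indefinite inner
product. We say that a hermitian matrix $J$ \emph{symmetrizes} $Z$ if $JZ=Z^*J$.
In that case $JF(Z)$ is selfadjoint for every hermitian $F$, by \eqref{nc}. If
moreover $F=H^\sharp H$ and $J\ge-I$, then
$$
JF(Z)=H(Z)^*JH(Z)\ge-\|H\|_\infty^2I,
$$
however large the positive part of $J$ may be. We first show that a lower bound
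of this kind also suffices for a factorization. This step adapts the separation
and GNS argument of \cite{McC,HM}, and the passage from finite sets of points to
whole domains used in \cite{AM,BMV}. The main new step is the lower bound
itself. We move $Z$ to a nearby tuple symmetrized by a positive definite matrix,
and express the resulting error through a single value of $F$.

We do not know whether $G$ and $H$ in Theorem~\ref{ball} can always be chosen
bounded.

\section{Proof of Theorem~\ref{main}}
\label{s:proof1}

The proof is divided into four lemmas. We write $Z_\cM$ for the restriction of
$Z$ to a jointly invariant subspace $\cM$.

\begin{lemma}\label{l:dual}
Let $F$ and $Q$ be hermitian nc functions on an admissible set $\Omega$, with
values in $\cL(\cE)$ and $\cL(\cG)$. Let $\Theta\subset\Omega$ be closed under
adjoints, and let $c\colon\Theta\to[0,\infty)$. Assume that for every finite
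direct sum $Z=\bigoplus_iZ^{(i)}$ of points of $\Theta$, repetitions allowed,
and every invariant subspace $\cM\ne0$ of $Z$, the following hold, where
$\Gamma=\bigoplus_ic(Z^{(i)})I$:
\begin{enumerate}
\item[(a)] $Z_\cM\in\Omega$;
\item[(b)] if $J$ symmetrizes $Z_\cM$ and $JQ(Z_\cM)\ge-I$, then
$$
\langle JF(Z_\cM)u,u\rangle\ge-\langle\Gamma u,u\rangle\qquad(u\in\cE\otimes\cM).
$$
\end{enumerate}
Then there are a unital $*$-representation $\pi$ of $\cL(\cG)$ on a Hilbert
space $\cH$ and an $\cL(\cE,\cH)$-valued nc function $H$ on $\Theta$ such that
$F=H^\sharp\pi(Q)H$ and $\|H(Z)\|^2\le c(Z)$ on $\Theta$.
\end{lemma}

\begin{proof}
Fix a finite set $\Theta_0\subset\Theta$ closed under adjoints and a
finite-dimensional subspace $\cE_0\subset\cE$. Let $F_0$ be the compression of
$F$ to $\cE_0$. Let $Z$, of size $n$, be the direct sum of the points of
$\Theta_0$, and let $\cA$ be the unital algebra generated by $Z_1,\dots,Z_N$.

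We first check that $f(Z)\in\cA$ for every scalar-valued nc function $f$ on
$\Omega$. Put $\omega=\sum_ke_k\otimes e_k\in\C^n\otimes\C^n$. The subspace
$(\cA\otimes I_n)\omega$ is invariant under $Z\otimes I_n$. By (a) and
\eqref{nc}, applied to the inclusion map, it is invariant under
$f(Z)\otimes I_n$. Hence $(f(Z)\otimes I_n)\omega=(a\otimes I_n)\omega$ for some
$a\in\cA$, and $f(Z)=a$. Taking matrix coefficients, we conclude that
$$
F_0(Z)\in\cL(\cE_0)\otimes\cA,\qquad Q(Z)\in\cL(\cG)\otimes\cA .
$$

Interchanging each point of $\Theta_0$ with its adjoint gives a hermitian
unitary $\Sigma$ with $\Sigma Z\Sigma=Z^*$. The formula
$a^\sharp=\Sigma a^*\Sigma$ defines an involution on $\cA$ fixing each $Z_j$,
and we use it also with operator coefficients. Then $p(Z)^\sharp=p(Z^*)^*$ for
every polynomial $p$, and $F_0(Z)$ and $Q(Z)$ are fixed by $\sharp$.

Consider the finite-dimensional real space of pairs $(a,b)$ with
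$a=a^\sharp\in\cL(\cE_0)\otimes\cA$ and $b=b^*\in\cL(\cE_0\otimes\C^n)$. In it,
consider the convex cone of all pairs
\begin{equation}\label{cone}
\Big(\sum_{i=1}^dh_i^\sharp Q(Z)h_i,\ T+\sum_{i=1}^dh_i^*h_i\Big),
\qquad d\in\mathbb N,\quad h_i\in\cL(\cE_0,\cG)\otimes\cA,\quad T\ge0.
\end{equation}
We claim that $(F_0(Z),\Gamma)$ lies in the closure of this cone.

Otherwise separation gives a linear functional $\Lambda$ on
$\cL(\cE_0)\otimes\cA$ with $\Lambda(a^\sharp)=\overline{\Lambda(a)}$, and a
positive functional $\varphi$ on $\cL(\cE_0\otimes\C^n)$, such that
\begin{equation}\label{sep}
\Lambda(h^\sharp Q(Z)h)+\varphi(h^*h)\ge0\ \text{ for all }h,\qquad
\Lambda(F_0(Z))+\varphi(\Gamma)<0.
\end{equation}
Adding a small multiple of the trace, we may take $\varphi$ faithful. Write
$\varphi(b)=\langle(b\otimes I_m)\xi,\xi\rangle$ with
$\xi\in\cE_0\otimes\C^n\otimes\C^m$, and abbreviate $(h\otimes I_m)\xi$ to
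$h\xi$. Since $\|h\xi\|^2=\varphi(h^*h)$, the map $r\mapsto r\xi$ is injective
on $\cL(\cE_0,\C)\otimes\cA$. Its range $\cM$ is invariant under
$Z\otimes I_m$; let $Y$ be the restriction of this tuple to $\cM$. By (a) and
\eqref{nc}, $Y\in\Omega$, and $F_0(Y)$ and $Q(Y)$ are restrictions of
$F_0(Z)\otimes I_m$ and $Q(Z)\otimes I_m$. Also $\xi\in\cE_0\otimes\cM$, as
$\cA$ is unital.

Define a hermitian operator $J$ on $\cM$ by
$\langle Jr\xi,s\xi\rangle=\Lambda(s^\sharp r)$. It symmetrizes $Y$ because
$Z_j^\sharp=Z_j$. Every vector of $\cG\otimes\cM$ has the form $h\xi$, and by
\eqref{sep},
$$
\langle JQ(Y)h\xi,h\xi\rangle=\Lambda(h^\sharp Q(Z)h)\ge-\|h\xi\|^2 .
$$
Thus (b), applied to $Z\otimes I_m$, yields
$\Lambda(F_0(Z))=\langle JF(Y)\xi,\xi\rangle\ge-\varphi(\Gamma)$. This
contradicts \eqref{sep} and proves the claim.

Each $h_i$ in \eqref{cone} is the value at $Z$ of a polynomial. Stack these
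polynomials in a column, extend the coefficients by zero on $\cE_0^\perp$, and
pass to the direct summands of $Z$. For every index $\nu=(\Theta_0,\cE_0,k)$,
$k\in\mathbb N$, we get a polynomial $p_\nu$ with coefficients in
$\cL(\cE,\cG^{d_\nu})$ such that, for all $W\in\Theta_0$,
\begin{equation}\label{approx}
\big\|F_0(W)-p_\nu(W^*)^*(I_{d_\nu}\otimes Q(W))p_\nu(W)\big\|\le\tfrac1k,
\qquad\|p_\nu(W)\|^2\le c(W)+\tfrac1k .
\end{equation}

The indices form a directed set. Choose an ultrafilter containing all its tails.
Let $\cH$ be the ultraproduct of the Hilbert spaces $\cG^{d_\nu}$, and let $\pi$
be the diagonal action of $\cL(\cG)$ on $\cH$. For $W\in\Theta$ of size $l$,
the ultraproduct of the spaces $\cG^{d_\nu}\otimes\C^l$ is $\cH\otimes\C^l$, and
\eqref{approx} holds on a tail. So we may define $H(W)u$ as the class of
$(p_\nu(W)u)_\nu$. Polynomials satisfy \eqref{nc}, hence so does $H$. The
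remaining assertions follow from \eqref{approx} in the limit.
\end{proof}

The next lemma replaces an indefinite symmetrizer by a definite one. What
matters is that $J$ does not occur as a factor on the right of \eqref{key}.

\begin{lemma}\label{l:key}
Let $J\ge-\frac12I$ symmetrize $Z$, and let $S$ be a hermitian tuple of the same
size. Put
$$
J'=I+J,\qquad Z'=(J')^{-1}(S+JZ),\qquad K=(J')^{-1}J .
$$
Then $J'$ is positive definite and symmetrizes $Z'$, the matrix $K$ is a
hermitian contraction, and $Z'-S=K(Z-S)$.

Suppose further that a tuple $W$ and a matrix $\beta$ satisfy
$$
W=\mat{{Z'}^*&B\\0&T},\qquad T\beta=\beta Z,\qquad B\beta=S-Z .
$$
Then every nc function $F$ defined at $Z$, $Z'$, ${Z'}^*$ and $W$ satisfies
\begin{equation}\label{key}
J'F(Z')-JF(Z)=F(Z)+\mat{I&0}F(W)\mat{0\\ \beta}.
\end{equation}
\end{lemma}

\begin{proof}
The tuple $J'Z'=S+JZ$ is hermitian, $|t/(1+t)|\le1$ for $t\ge-\frac12$, and
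$J'(Z'-S)=J(Z-S)$. This proves the first part. Since ${Z'}^*J'=S+JZ$, we have
$$
W\mat{-J'\\ \beta}=\mat{-J'\\ \beta}Z,\qquad
W\mat{J'\\0}=\mat{J'\\0}Z'.
$$
Apply \eqref{nc} to both relations and add the results. The first block row of
the sum reads
$$
\mat{I&0}F(W)\mat{0\\ \beta}=J'F(Z')-J'F(Z),
$$
which is \eqref{key}.
\end{proof}

The tuple $Z'$ is similar to a hermitian tuple, but the similarity may be badly
conditioned. The following lemma shows that the hermitian tuple nevertheless
stays in the domain.

\begin{lemma}\label{l:sim}
Let $S$ be hermitian, let $\|Z-S\|<\delta$, and let a positive definite $J$
symmetrize $Z$. Then $X=J^{1/2}ZJ^{-1/2}$ is hermitian. For some $m$, it is
unitarily equivalent to the restriction to a reducing subspace of a tuple at
distance less than $2\delta$ from $S\otimes I_m$.
\end{lemma}

\begin{proof}
We use the unital completely positive map
$$
\Phi(T)=2\int_0^\infty J^{1/2}e^{-tJ}\,T\,e^{-tJ}J^{1/2}\,dt,
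$$
familiar from the Lyapunov equation, and we write $\Phi$ also for
$\mathrm{id}\otimes\Phi$. If $JT=T^*J$, then $T_0=J^{1/2}TJ^{-1/2}$ is
selfadjoint and
\begin{equation}\label{lyap}
\Phi(\re T)=\int_0^\infty e^{-tJ}(T_0J+JT_0)e^{-tJ}\,dt=T_0 .
\end{equation}
In particular $X=\Phi(\re Z)$ is hermitian. By Choi's theorem \cite{Choi},
$\Phi(T)=V^*(T\otimes I_m)V$ for some $m$ and some isometry $V$.

Write $\sum_jA_j\otimes Z_j=a+ib$ with $a,b$ selfadjoint. Then $\|b\|<\delta$.
Applying \eqref{lyap} to $a+ib$ and to its square gives
$\Phi(a^2-b^2)=\Phi(a)^2$. Therefore
$$
\|(I-VV^*)(a\otimes I_m)V\|^2=\|\Phi(a^2)-\Phi(a)^2\|=\|\Phi(b^2)\|<\delta^2 .
$$
Now delete the off-diagonal blocks of $(\re Z)\otimes I_m$ with respect to the
range of $V$ and its orthogonal complement. This changes the tuple by less than
$\delta$. The range of $V$ reduces the new tuple, and the restriction is
unitarily equivalent to $X$. Since $\|\re Z-S\|<\delta$, the lemma follows.
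\end{proof}

We now combine the three lemmas. The radius obtained is of order $\sqrt\gamma$,
whereas $P$ is only guaranteed to stay positive within a distance of order
$\gamma$ from $\cK$. This gain carries the factorization across the boundary of
the positivity set.

\begin{lemma}\label{l:quant}
Let $\cK$ be a set of hermitian tuples closed under direct sums, and let
$\Omega\supset U_\varepsilon(\cK)$ be admissible. Let $F,P$ be bounded hermitian
nc functions on $\Omega$, with $\|P\|_\infty\le1$ and $P\ge\gamma I$ on $\cK$,
where $0<\gamma\le1$. Assume that $F(X)\ge0$ for every hermitian $X\in\Omega$
with $P(X)\ge0$. Put $Q=1\oplus P$ and $\rho=\varepsilon\sqrt\gamma/15$. Then
$$
F=H^\sharp\pi(Q)H\quad\text{on }U_\rho(\cK),\qquad
\|H\|_\infty^2\le3\|F\|_\infty/\gamma,
$$
for some unital $*$-representation $\pi$ and some nc function $H$ on
$U_\rho(\cK)$.
\end{lemma}

\begin{proof}
Put $\delta=3\rho=\varepsilon\sqrt\gamma/5$. We claim that if
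$Z\in U_\delta(\cK)$ and $J$ symmetrizes $Z$, then
\begin{equation}\label{lower}
JQ(Z)\ge-\tfrac\gamma2I\quad\Longrightarrow\quad JF(Z)\ge-\sqrt2\,\|F\|_\infty I .
\end{equation}

The hypothesis in \eqref{lower} says that $J\ge-\frac\gamma2I$ and
$JP(Z)\ge-\frac\gamma2I$. Choose $S\in\cK$ with $\|Z-S\|<\delta$, and form
$J',Z'$ as in Lemma~\ref{l:key}. Then $\|Z'-S\|<\delta$. For
$\lambda,\mu\in\C$ set
$$
W(\lambda,\mu)=\mat{S+\mu({Z'}^*-S)&\lambda(S-Z)\\0&S+\lambda(Z-S)} .
$$
Let $R=\varepsilon/(2\delta)=5/(2\sqrt\gamma)>1$. For $|\lambda|,|\mu|\le R$ we
have $\|W(\lambda,\mu)-S\oplus S\|<\varepsilon$, so that
$W(\lambda,\mu)\in U_\varepsilon(\cK)$. For $f=F$ or $f=P$, the function
$$
\psi_f(\lambda,\mu)=\mat{I&I}f(W(\lambda,\mu))\mat{0\\I}
$$
is therefore analytic on this bidisc and bounded by $\sqrt2\,\|f\|_\infty$. By
\eqref{nc}, the lower right block of $f(W(1,1))$ is $f(Z)$. Hence \eqref{key}
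with $\beta=I$ becomes
\begin{equation}\label{psi}
J'f(Z')=Jf(Z)+\psi_f(1,1).
\end{equation}

Next,
$$
W(0,\mu)\mat{0\\I}=\mat{0\\I}S,\qquad\mat{I&I}W(\lambda,0)=S\mat{I&I}.
$$
So $\psi_P-P(S)$ vanishes when $\lambda=0$ and when $\mu=0$. Its norm is at most
$3$, and the Schwarz lemma in each variable gives
$$
\|\psi_P(1,1)-P(S)\|\le\frac3{R^2}=\frac{12\gamma}{25}<\frac\gamma2 .
$$
Since $P(S)\ge\gamma I$ and $JP(Z)\ge-\frac\gamma2I$, it follows from
\eqref{psi} that the selfadjoint operator $J'P(Z')$ is positive semidefinite.

Let $X=(J')^{1/2}Z'(J')^{-1/2}$. By Lemma~\ref{l:sim} this tuple is hermitian,
and it lies in $\Omega$ because $2\delta<\varepsilon$ and $\Omega$ is
admissible. By \eqref{nc},
\begin{equation}\label{congr}
J'f(Z')=(J')^{1/2}f(X)(J')^{1/2}.
\end{equation}
With $f=P$ this shows $P(X)\ge0$. Hence $F(X)\ge0$, and with $f=F$ we get
$J'F(Z')\ge0$. Now \eqref{psi} gives $JF(Z)\ge-\psi_F(1,1)$, which proves
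\eqref{lower}.

It remains to check the hypotheses of Lemma~\ref{l:dual} for
$\Theta=U_\rho(\cK)$ and the constant function $c=3\|F\|_\infty/\gamma$. The set
$\Theta$ is closed under adjoints and direct sums. Let $\|Z-S\|<\rho$ with
$S\in\cK$, and let $\cM$ be invariant under $Z$. With respect to
$\cM\oplus\cM^\perp$, write
$$
Z=\mat{Z_\cM&B\\0&T},\qquad\widehat Z=\mat{Z_\cM&0\\0&T}.
$$
As $B$ is a corner of $Z-Z^*$, its norm is less than $2\rho$. Thus
$\|\widehat Z-S\|<\delta$. In particular $\widehat Z\in\Omega$, and (a) follows
by admissibility. For $J$ as in (b), apply \eqref{lower} to $\widehat Z$ and
$\frac\gamma2J\oplus0$. This gives
$JF(Z_\cM)\ge-(2\sqrt2/\gamma)\|F\|_\infty I\ge-cI$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiplying $P$ by a positive constant does not affect the hypotheses, so we may
assume $\|P\|_\infty\le1$. By \eqref{reg} there is $\gamma\in(0,1]$ such that
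every point of $\cD$ is at distance less than
$\rho:=\varepsilon\sqrt\gamma/30$ from $\cD_\gamma$. Then
$U_\rho(\cD)\subset U_{2\rho}(\cD_\gamma)$.

Let $F\ge0$ on $\cD$. Lemma~\ref{l:quant} with $\cK=\cD_\gamma$ gives
$F=\widetilde H^\sharp\widetilde\pi(1\oplus P)\widetilde H$ on
$U_{2\rho}(\cD_\gamma)$. The complementary projections
$\widetilde\pi(1\oplus0)$ and $\widetilde\pi(0\oplus I)$ split $\widetilde H$
into two components $G$ and $H$. Let $\pi(a)$ be the restriction of
$\widetilde\pi(0\oplus a)$ to the range of the second projection. Then
\eqref{cert} holds with $C=3/\gamma$.
\end{proof}

\begin{remark}\label{r:sharp}
Condition \eqref{reg} cannot be weakened to $O(\sqrt\gamma)$. On a large ball
take
$$
P=(z_1^2-z_2^2)\oplus z_1\oplus(1-z_1),\qquad F=z_1-z_2 .
$$
The square root is operator monotone, so $X_1\ge|X_2|\ge X_2$ on $\cD$. Thus
$F\ge0$ there. For $X\in\cD$ and small $\gamma$, the tuple
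$$
\frac{1-\gamma}{\sqrt{1+2\gamma}}\,\big((X_1^2+2\gamma I)^{1/2},\,X_2\big)
$$
lies in $\cD_\gamma$, at distance $O(\sqrt\gamma)$ from $X$. However,
\eqref{cert} at the scalar points $(0,t)$ would give
$-t\ge-\|H\|_\infty^2t^2$ for all small $t>0$, which is false.
\end{remark}

\begin{remark}\label{r:poly}
Let $x=z_1+iz_2$, $P=(x^\sharp x-1)\oplus(2-x^\sharp x)$ and
$F=xx^\sharp-\frac12$. Then $\cD$ consists of the square matrices $x$ with
singular values in $[1,\sqrt2]$. Moving the singular values verifies
\eqref{reg}, and $F\ge\frac12I$ on $\cD$. An identity \eqref{cert} with
polynomial $G,H$ would hold on an open set of matrices of every size, hence
coefficientwise, hence for operators. This is impossible, since the unilateral
shift satisfies $P\ge0$ but not $F\ge0$.
\end{remark}

\section{Proof of Theorem~\ref{tube}}
\label{s:proof2}

Put $U=U_\varepsilon(\cK)$. On the ball of radius $\varepsilon$ about any
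$S\in\cK$, the analytic functions $F$ and $F^\sharp$ agree at the hermitian
points, and hence everywhere. So $F$ is hermitian.

Let $\Omega$ consist of all tuples $V^*ZV$, where $Z\in U$ and $V$ is an
isometry whose range reduces $Z$. This set is admissible and contains $U$. We
extend $F$ to it by
$$
F(V^*ZV)=V^*F(Z)V .
$$
To justify this, suppose that $\alpha(V_1^*ZV_1)=(V_2^*WV_2)\alpha$ for two such
tuples. Then $\beta=V_2\alpha V_1^*$ satisfies $\beta Z=W\beta$, so
$\beta F(Z)=F(W)\beta$. Multiplying by $V_2^*$ on the left and $V_1$ on the
right, we get
$$
\alpha\,V_1^*F(Z)V_1=V_2^*F(W)V_2\,\alpha .
$$
The case $\alpha=I$ shows that the extension is well defined, and the general
case shows that it is an nc function. It is hermitian and has the same bound as
$F$.

If $X=V^*ZV\in\Omega$ is hermitian, then also $X=V^*(\re Z)V$. Here
$\re Z\in U$, and the range of $V$ reduces $\re Z$. Hence
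$F(X)=V^*F(\re Z)V\ge0$. The theorem now follows from Lemma~\ref{l:quant} with
$P=1$ and $\gamma=1$, since in this case $\pi(Q)=I$. \qed

\section{Proof of Theorems~\ref{ball} and~\ref{series}}
\label{s:proof34}

\begin{proof}[Proof of Theorem~\ref{ball}]
The factorization clearly implies the positivity. For the converse we apply
Lemma~\ref{l:dual} with
$$
\Omega=\Theta=\mathbb B,\qquad Q=1\oplus L,\qquad
c(Z)=4\|F\|_\infty(1-\|Z\|)^{-2},
$$
and split the resulting factor as in the proof of Theorem~\ref{main}. Condition
(a) follows from \eqref{norm}.

To verify (b), let $Z=\bigoplus_iZ^{(i)}$ with $Z^{(i)}\in\mathbb B$, let $\cM$
be an invariant subspace, and let $V$ be the inclusion of $\cM$. Choose numbers
$r_i$ with $\|Z^{(i)}\|<r_i<1$, and put $D=\bigoplus_ir_iI$ and $R=I-D$. These
matrices commute with $Z$ and $Z^*$. Suppose that $J$ symmetrizes $Z_\cM$ and
$JQ(Z_\cM)\ge-\frac12I$. It suffices to prove
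\begin{equation}\label{weighted}
\langle JF(Z_\cM)u,u\rangle\ge-2\|F\|_\infty\|R^{-1}Vu\|^2
\qquad(u\in\cE\otimes\cM),
\end{equation}
because (b) then follows by rescaling $J$ and letting
$r_i\downarrow\|Z^{(i)}\|$.

Apply Lemma~\ref{l:key} to $Z_\cM$ with $S=0$. Then $Z'=KZ_\cM\in\mathbb B$.
The tuple $X=(J')^{1/2}Z'(J')^{-1/2}$ is hermitian, so $\|X\|$ is the spectral
radius of $\sum_jA_j\otimes X_j$. By similarity, $\|X\|\le\|Z'\|<1$. Since
$J'Z'=JZ_\cM$, we have
$$
J'L(Z')=I+JL(Z_\cM)\ge0 .
$$
As in \eqref{congr}, it follows that $L(X)\ge0$, then $F(X)\ge0$, and finally
$J'F(Z')\ge0$.

Now take
$$
W=\mat{V^*Z^*VK&-V^*ZR\\0&Z},\qquad\beta=R^{-1}V .
$$
The upper left block of $W$ is ${Z'}^*$, and we have $Z\beta=\beta Z_\cM$ and
$-V^*ZR\beta=-Z_\cM$. So $W$ and $\beta$ are as in Lemma~\ref{l:key}. The tuple
$Y=D^{-1}Z$ lies in $\mathbb B$, and
$$
W=\mat{V^*D^{1/2}&V^*R^{1/2}&0\\0&0&D^{1/2}}
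\mat{Y^*&0&0\\0&-Z&0\\0&0&Y}
\mat{D^{1/2}VK&0\\0&R^{1/2}\\0&D^{1/2}} .
$$
The outer factors are contractions because $D+R=I$ and $\|K\|\le1$. Hence
$W\in\mathbb B$, and \eqref{key} gives
$$
\langle JF(Z_\cM)u,u\rangle\ge-\|F\|_\infty\big(\|u\|^2+\|u\|\,\|R^{-1}Vu\|\big).
$$
Since $\|u\|\le\|R^{-1}Vu\|$, this proves \eqref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
As the $A_j$ are linearly independent, our norm is equivalent to
$\max_j\|Z_j\|$ uniformly in the matrix size, and we may use the latter. A
convergent series converges absolutely on a small ball and defines a bounded nc
function there. This gives the ``if'' part.

Conversely, apply Theorem~\ref{tube} with $\cK$ the set of zero tuples. We get
$F=H^\sharp H$ near the origin, with $H$ a bounded nc function on a ball. By
\cite[Theorem 7.21]{KVbook}, such a function has an expansion
$$
H(Z)=\sum_{l\ge0}\ \sum_{|w|=l}H_w\otimes Z^w,\qquad H_w\in\cL(\cE,\cH),
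$$
valid for tuples of all sizes with $\|Z\|\le t$, for some $t>0$. We take $t$ so
small that $F=H^\sharp H$ on these tuples.

Given a word $w=j_1\cdots j_l$, let $Z$ be the jointly nilpotent tuple of size
$l+1$ with $Z_j=t\sum_{i:\,j_i=j}E_{i,i+1}$, where the $E_{i,k}$ are matrix
units. Then $\|Z\|\le t$. The $(1,l+1)$ entry of $Z^v$ is $t^l$ for $v=w$, and
$0$ for every other word $v$. Taking this entry of $H(Z)$ gives
$\|H_w\|\le\|H\|_\infty t^{-l}$, so the series $\sum_wH_wz^w$ is convergent.
Taking the same entry of $F(Z)=H(Z^*)^*H(Z)$ shows that the series $F$ and
$H^\sharp H$ have the same coefficient at $w$.
\end{proof}

\begin{remark}
Infinitely many squares may be needed, even when $\cE=\C$. Suppose that
$\sum_{k\ge0}z_2^kz_1^2z_2^k=H^\sharp H$. Setting $z_1=0$ and looking at the
lowest order term shows that every monomial of $H$ contains $z_1$. Let
$v_k\in\cH$ be the coefficient of $z_1z_2^k$ in $H$. Comparing the coefficients
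of $z_2^kz_1^2z_2^l$ gives $\langle v_l,v_k\rangle=\delta_{kl}$. Hence $\cH$ is
infinite-dimensional.
\end{remark}

\end{document}
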